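\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oom}{{\bar\omega}}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\cre}{\mathsf c}
\newcommand{\ext}{{\wedge}}

\begin{document}
\title[Lyapunov exponents under noise of arbitrary law]
{Stability of Hilbert space Lyapunov exponents under noise of arbitrary law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Froyland, Gonz\'alez-Tokman and Quas proved that the Lyapunov exponents
and Oseledets spaces of a cocycle of Hilbert space operators with
exponentially decaying entries are stable under additive Gaussian noise.
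We determine what happens when the Gaussian law of the entries of the
noise is replaced by any law that makes the noise log-integrable.
Under a weak one-sided bound on the entries of the cocycle, which does
not imply compactness, stability holds for every non-constant law.
This includes random signs, for which the finite-dimensional statement
is false. We also give a necessary and sufficient condition on the law
for \emph{all} cocycles to be stable. For laws supported away from zero,
it says that the distribution function is log-H\"older continuous with
exponent $\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents are computed from models, and models contain errors.
One would like to know that small errors have small effects. For
carefully chosen errors this is false, as Bochi and Viana showed
\cite{Bochi,BV}. For random errors the outlook is better. Following work
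of Young \cite{Young}, Ledrappier and Young \cite{LY} proved that the
exponents of an invertible matrix cocycle are stable under suitable
absolutely continuous noise, and Ochs \cite{Ochs} showed that the
Oseledets spaces are then stable too. Froyland, Gonz\'alez-Tokman and
Quas removed the invertibility of the matrices in \cite{FGQ15}.

Applications to transfer operators require infinite dimensions. In that
setting even natural deterministic perturbations can make the spectrum
collapse \cite{GQ21}. The closest earlier result to ours, and our
starting point, is the stability theorem of Froyland, Gonz\'alez-Tokman
and Quas for Hilbert spaces \cite{FGQ19}. It has two hypotheses. The
$(i,j)$ entry of the cocycle must decay like $2^{-(i+j)}$, and the
$(i,j)$ entry of the noise must be $3^{-(i+j)}$ times a standard normal
variable. The purpose of this paper is to decide how much of each
hypothesis is needed.

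Some regularity of the noise seems at first to be indispensable. The
proofs in \cite{FGQ15,FGQ19} rest on the fact that one step of noise
lowers the logarithm of a determinant by a bounded amount on average.
If the law of the noise has a non-zero atom, then one step can make the
determinant vanish, and in finite dimensions this really does destroy
stability. We show that in infinite dimensions it does not.
Theorem~\ref{thm:A} extends the main theorem of \cite{FGQ19} to every
non-constant law, and at the same time to a much larger class of
cocycles. Some condition on the cocycle has to remain, and
Theorem~\ref{thm:D} shows that the exponential rate in ours cannot be
relaxed. Theorem~\ref{thm:B} characterizes the laws for which no
condition on the cocycle is needed. They include the normal law, and
also laws whose logarithmic potential is unbounded.

The reason for the difference between finite and infinite dimensions is
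that \emph{two} consecutive steps of noise connect any mode to any other
through infinitely many intermediate modes. The sum over these modes
resembles a Bernoulli convolution, and is H\"older continuous in
distribution whatever the law of the entries. We isolate it by the
decoupling method of G\"otze \cite{Gotze} and of Costello, Tao and Vu
\cite{CTV}; see \cite{JKSW} for recent versions with several copies.

The idea of letting the noise repair a product at a sparse set of times
comes from \cite{LY,FGQ15,FGQ19}. Those papers find the times by
dividing an orbit into good and bad blocks. We instead switch on the
entries of the noise one at a time, watching a single $k\times k$
determinant. If an entry threatens to change the determinant
appreciably, we replace the determinant by a suitable derivative, which
is then much larger. Upper semi-continuity of the exponents shows that
this can happen only rarely, and the two-step estimate bounds what is
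lost on each occasion. The reduction to indices at which the spectrum
has a gap is taken from \cite{LY}. The passage from exponents to
Oseledets spaces is a version of the expectation arguments of
\cite{Ochs,FGQ19}.

\section{The model and principal results}

Let $\sig$ be an invertible ergodic measure-preserving transformation of
a Lebesgue probability space $(\Omega,\PP)$. Let $H$ be a real Hilbert
space with orthonormal basis $e_1,e_2,\ldots$. We write
$\psi(i)=\langle\psi,e_i\rangle$ for the coordinates of a vector and
$B_{ij}=\langle Be_j,e_i\rangle$ for the entries of an operator. A
\emph{cocycle} is a strongly measurable family $(A_\om)$ of bounded
operators on $H$ with $\int\log^+\|A_\om\|\,d\PP<\infty$. Put
$A^{(n)}_\om=A_{\sig^{n-1}\om}\cdots A_\om$ and
$$
\Xi_k(B)=\log\|\ext^kB\|=\log\big(s_1(B)\cdots s_k(B)\big),\qquad
\Lambda_k=\lim_{n\to\infty}\frac1n\int\Xi_k(A^{(n)}_\om)\,d\PP,
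$$
where the $s_j$ are the singular values, defined by the max-min formula.
The Lyapunov exponents $\mu_1\ge\mu_2\ge\ldots$ are given by
$\mu_k=\Lambda_k-\Lambda_{k-1}$, where $\Lambda_0=0$ and
$\mu_k=-\infty$ if $\Lambda_k=-\infty$.

Fix $\lam>1$ and a real random variable $\xi$. The \emph{noise} is an
i.i.d.\ sequence of operators $(\Delta_t)_{t\in\mathbb Z}$, independent
of $\om$, with
$$
(\Delta_t)_{ij}=\lam^{-(i+j)}\xi_{t,i,j},
$$
where the $\xi_{t,i,j}$ are independent copies of $\xi$. We always
assume that
\begin{equation}\label{eq:M}
\E(\log^+|\xi|)^3<\infty.
\end{equation}
By Lemma~\ref{lem:moment}, this says exactly that
$\E\log^+\|\Delta_0\|<\infty$. Write $\oom=(\om,(\Delta_t))$, and let
$\bar\sig$ and $\bar\PP$ be the product of $(\sig,\PP)$ with the shift on
the noise. The perturbed cocycle is $A^\ep_\oom=A_\om+\ep\Delta_0$, and
objects attached to it carry a superscript $\ep$. We call $A$
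\emph{stable} if $\mu_k^\ep\to\mu_k$ in $[-\infty,\infty)$ as
$\ep\downarrow0$, for every $k$.

\begin{thmx}\label{thm:A}
Let $\xi$ be non-constant. Suppose that there are $\alpha,\alpha'>0$ and
a function $K$ with $\int\log^+K\,d\PP<\infty$ such that
\begin{equation}\tag{T}\label{eq:T}
|(A_\om)_{ij}|\le K(\om)\,e^{-\alpha i+\alpha' j}
\quad\text{for all }i,j,
\end{equation}
or that the same bound holds for the entries of $A_\om^*$. Then $A$ is
stable.
\end{thmx}

In \cite{FGQ19}, $\lam=3$, $\xi$ is standard normal, and the hypothesis
on the cocycle implies $|(A_\om)_{ij}|\le K(\om)2^{-(i+j)}$. Condition
\eqref{eq:T} only asks that mode $j$ should not be sent far beyond a
fixed multiple of $j$. For example, it holds for every cocycle of band
matrices of bounded width.

Non-zero constant laws must be excluded. If $\xi\equiv c\ne0$, take
$A_\om=-f(\om)\Delta_0$, where $\log f$ is integrable and $f$ takes each
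value $1/m$ with positive probability. Then $\mu_1$ is finite, but
$\mu_1^{1/m}=-\infty$ for all $m$. In finite dimensions the same cocycle
is unstable as soon as $\xi$ has an atom at $c$.

\begin{thmx}\label{thm:B}
Every cocycle, over every base, is stable if and only if there is a
constant $C$ such that for all real $\zeta\ne0$ and all $v\ge0$,
\begin{equation}\tag{P}\label{eq:P}
\E\min\Big(\log^+\frac1{|\xi-\zeta|},\,v\Big)
\le C\Big(1+\log^+\frac1{|\zeta|}+\sqrt v\Big).
\end{equation}
If \eqref{eq:P} fails, there is a cocycle of rank one operators of norm
at most $1$ with $\mu_1>-\infty$ and
$\liminf_{\ep\downarrow0}\mu_1^\ep=-\infty$.
\end{thmx}

The left side of \eqref{eq:P} equals
$\int_0^v\Pr(|\xi-\zeta|<e^{-u})\,du$. Hence \eqref{eq:P} holds whenever
$$
\sup_\zeta\Pr(|\xi-\zeta|\le\delta)
=O\Big(\frac1{\sqrt{\log(1/\delta)}}\Big)\quad\text{as }\delta\to0,
$$
and the two conditions are equivalent if $\xi$ is bounded away from
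zero. Condition \eqref{eq:P} allows an atom at zero, but nowhere else.

When $\mu_k>\mu_{k+1}$, let $E(\om)$ be the sum of the Oseledets spaces
for $\mu_1,\ldots,\mu_k$ and let $F(\om)$ be the complementary slow
space (see Section~\ref{sec:notation}).

\begin{thmx}\label{thm:C}
Let $A$ be stable, for instance by Theorem~\ref{thm:A} or~\ref{thm:B},
and let $\mu_k>\mu_{k+1}$. As $\ep\downarrow0$, the projection onto
$E^\ep(\oom)$ along $F^\ep(\oom)$ converges in probability, in operator
norm, to the projection onto $E(\om)$ along $F(\om)$.
\end{thmx}

Subtracting the projections for two consecutive gaps gives convergence
of the individual Oseledets spaces, as formulated in \cite{FGQ19}.
Our last result shows that \eqref{eq:T} cannot be replaced by any
sub-exponential decay, even in both indices.

\begin{thmx}\label{thm:D}
Suppose that $\xi$ has an atom at a non-zero point, and let
$\varphi\colon\N\to[0,\infty)$ satisfy $\varphi(i)=o(i)$. Then the
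unstable cocycle in Theorem~\ref{thm:B} can be chosen so that
$|(A_\om)_{ij}|\le K(\om)e^{-\varphi(i)-\varphi(j)}$ with
$\int\log^+K\,d\PP<\infty$.
\end{thmx}

Throughout, $L=\log(1/\ep)$ and $\ep$ is small. The letter $C$ denotes
constants, varying from line to line, that may depend on $k$, $\lam$,
the law of $\xi$ and the cocycle, but not on $\ep$, $\om$ or the lengths
$n$ and $N$ of the products considered. We write $\eta(\ep)$ for a
number that tends to $0$ with $\ep$, and $o(1)$ for a function of $\om$
that tends to $0$ in probability as $n\to\infty$ with $\ep$ fixed.
The symbol $\E$ never includes integration over $\om$.

Sections \ref{sec:smallball} and \ref{sec:detours} contain the two-step
estimate and introduce the derivatives that we use, which we describe by
\emph{detours}. Section~\ref{sec:exits} explains how to choose a detour.
The noise is switched on in Section~\ref{sec:switch}, and the resulting
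inequalities are combined in Section~\ref{sec:exponents}. The last two
sections treat the Oseledets spaces and the counterexamples.

\section{Notation and preliminary reductions}\label{sec:notation}

Put $\|\Delta_t\|_1=\sum_{i,j}|(\Delta_t)_{ij}|$ and
$$
Y_t=\max\Big(1,\ \sup_{i,j}\lam^{-(i+j)/4}|\xi_{t,i,j}|\Big),
$$
so that $\|\Delta_t\|\le\|\Delta_t\|_1\le CY_t$. In particular
$\Delta_t$ is compact when $Y_t<\infty$.

\begin{lem}\label{lem:moment}
Condition \eqref{eq:M} implies $\E\log Y_0<\infty$, and is equivalent to
$\E\log^+\|\Delta_0\|<\infty$.
\end{lem}

\begin{proof}
For $c>0$, the sum $\sum_{i,j}(v-c(i+j))^+$ is comparable to $v^3$ for
large $v$. Taking $v=\log^+|\xi|$ and $c=\frac14\log\lam$ proves the
first claim. Conversely, suppose that the independent variables
$X_{ij}=\log^+|(\Delta_0)_{ij}|$ have an integrable supremum. Once $v$ is
so large that $\Pr(\sup X_{ij}>v)\le\frac12$, we have
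$\sum\Pr(X_{ij}>v)\le2\Pr(\sup X_{ij}>v)$. Integrating in $v$ gives
\eqref{eq:M}.
\end{proof}

For given $k$ and $N$, and for $0<\delta\le1$, define
\begin{gather*}
G(\oom)=\prod_{t=0}^{N-1}\big(1+\|A_{\sig^t\om}\|+\|\Delta_t\|_1\big)^k,\\
u_\delta(\oom)=\log\big(\|\ext^kA_\om^{(N)}\|+\delta G(\oom)\big),\qquad
U_N(\delta)=\frac1N\int u_\delta\,d\bar\PP.
\end{gather*}
Suppose that $\|B_t-A_{\sig^t\om}\|\le\ep\|\Delta_t\|_1$ for $0\le t<N$.
Expanding the $k$th tensor power of the product shows that
$\|\ext^k(B_{N-1}\cdots B_0)-\ext^kA^{(N)}_\om\|\le\ep G$. Hence
\begin{equation}\label{eq:block}
\Xi_k(B_{N-1}\cdots B_0)\le u_\delta\qquad\text{if }\ep\le\delta.
\end{equation}
By monotone convergence,
\begin{equation}\label{eq:UN}
\lim_{N\to\infty}\lim_{\delta\to0}U_N(\delta)=\Lambda_k.
\end{equation}
Since $\Lambda_k^\ep\le U_N(\ep)$, we obtain
$\limsup_{\ep\to0}\Lambda_k^\ep\le\Lambda_k$.

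\begin{lem}\label{lem:reduce}
If $\liminf_{\ep\to0}\Lambda_k^\ep\ge\Lambda_k$ for every $k$ with
$\mu_k>\mu_{k+1}$, then $A$ is stable.
\end{lem}

\begin{proof}
Let $\kappa=\inf_n\frac1n\int\log\|A_\om^{(n)}\|_{\rm ess}\,d\PP$. The
singular values of an operator decrease to its essential norm. Exchanging
two infima therefore gives $\inf_j\Lambda_j/j=\kappa$, so that
$\mu_j\downarrow\kappa$. The noise is compact, so $\kappa^\ep=\kappa$.

Let $\mu_k>-\infty$, and let $k_1$ be the number of exponents greater
than $\mu_k$. If $\mu_k=\kappa$, then
$\Lambda_k^\ep\ge\Lambda_{k_1}^\ep+(k-k_1)\mu_k$. Otherwise the number
$k_2$ of exponents that are at least $\mu_k$ is finite. On $[k_1,k_2]$
the function $j\mapsto\Lambda_j$ is affine, while
$j\mapsto\Lambda_j^\ep$ is concave. In both cases
$\liminf\Lambda_k^\ep\ge\Lambda_k$. Thus $\Lambda_k^\ep\to\Lambda_k$ for
all $k$. Taking differences proves convergence of the finite exponents
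and of the first infinite one, and monotonicity deals with the rest.
\end{proof}

Suppose that $\mu_k>\mu_{k+1}$, so that $\mu_k>\kappa$. We use the
semi-invertible multiplicative ergodic theorem
(\cite[Theorem 2.10]{GQ14} and \cite{GQ15}) in the following form. There
is a measurable splitting $H=E(\om)\oplus F(\om)$ into closed subspaces,
with $\dim E(\om)=k$, $A_\om E(\om)=E(\sig\om)$ and
$A_\om F(\om)\subset F(\sig\om)$, such that almost surely
$$
\lim\tfrac1n\log\big|\det A^{(n)}_\om|_{E(\om)}\big|=\Lambda_k,\qquad
\limsup\tfrac1n\log\big\|A^{(n)}_\om|_{F(\om)}\big\|\le\mu_{k+1}.
$$
(The second bound follows from the bound for individual vectors by the
uniform boundedness principle.) Put $\Phi(\om)=F(\om)^\perp$. Then
$A_\om^*$ maps $\Phi(\sig\om)$ isomorphically onto $\Phi(\om)$; let
$J(\om)$ be the logarithm of its Jacobian. This differs from
$\log|\det A_\om|_{E(\om)}|$ by a measurable coboundary, and both
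functions have integrable positive part. By the ergodic theorem, both
are integrable with integral $\Lambda_k$.

\section{A small ball estimate}\label{sec:smallball}

In the next lemma it is essential that the constants do not depend on
the size of $f_1$, $f_2$ or $\Theta$.

\begin{lem}\label{lem:smallball}
Let $k\ge1$ and $\lam,\lam'>1$. Let $(\xi_j)$ and $(\xi_j')$ be two
independent i.i.d.\ sequences of non-constant variables with finite
logarithmic moments. There are $C,c_0>0$ with the following property.
For an integer $a\ge0$, put
$$
x=\sum_{j>a}\lam^{-j}\xi_je_j,\qquad y=\sum_{j>a}(\lam')^{-j}\xi'_je_j.
$$
Let $f(x,y)=f_1(x)+f_2(y)+\gamma\langle x,y\rangle+\Theta(x,y)$, where
$f_1$ and $f_2$ are measurable, $\gamma$ is real, and $\Theta$ is a
bounded bilinear form of rank less than $k$. Then for all $v\ge0$,
$$
\Pr\big(|f(x,y)|<|\gamma|(\lam\lam')^{-a}e^{-v}\big)\le Ce^{-c_0v}.
$$
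\end{lem}

\begin{proof}
We may assume $\gamma=1$. Write $x=x_1+\dots+x_k$ and $y=y_1+\dots+y_k$,
where $x_p$ and $y_p$ contain the terms with $j\equiv p\pmod k$. These
$2k$ vectors are independent. Take independent copies $\tilde x_p$ and
$\tilde y_p$, and consider the $4^k$ values of $f$ obtained by using
either the original or the copy in each of the $2k$ places. Let
$\pi=\Pr(|f|<\delta)$. Applying the Cauchy--Schwarz inequality once for
each place shows that, with probability at least $\pi^{4^k}$, all of
these values are less than $\delta$ in modulus.

On that event, taking mixed differences gives
$$
\big|\langle x_p-\tilde x_p,y_q-\tilde y_q\rangle
+\Theta(x_p-\tilde x_p,y_q-\tilde y_q)\big|<4\delta
\qquad(1\le p,q\le k).
$$
The first terms form a diagonal matrix, with diagonal entries
$$
Z_p=\sum_{j>a,\ j\equiv p}\varrho^{\,j}X_j,\qquad
\varrho=\frac1{\lam\lam'},\quad
X_j=(\xi_j-\tilde\xi_j)(\xi_j'-\tilde\xi_j').
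$$
The second terms form a singular matrix. Applying the sum to a vector in
the kernel of the latter, and looking at the largest coordinate of that
vector, we find that $\min_p|Z_p|<4k\delta$. Therefore
\begin{equation}\label{eq:decouple}
\pi^{4^k}\le\sum_{p=1}^k\Pr(|Z_p|<4k\delta).
\end{equation}

The $X_j$ are i.i.d., symmetric and not identically zero. Choose $M>1$
with $\pi_0=\Pr(1/M\le|X_j|\le M)>0$, and a multiple $h$ of $k$ with
$\varrho^h\le1/(3M^2)$. Let $j_0\le a+k$ be the first index occurring in
$Z_p$. Among the indices $j_0,j_0+h,\ldots,j_0+(m-1)h$, call $j$
\emph{active} if $1/M\le|X_j|\le M$. Condition on all the $|X_j|$ and on
all signs except the active ones. The moduli of the active terms
decrease by a factor of at least $3$ at each step, and are at least
$\varrho^{a+mh}/M$. So different choices of the active signs give values
of $Z_p$ at least this far apart. The number of active indices is
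binomial, whence
$$
\Pr\big(|Z_p|<\varrho^{a+mh}/(2M)\big)\le(1-\pi_0/2)^m
\qquad\text{for all }m\ge1.
$$
Together with \eqref{eq:decouple}, this proves the lemma.
\end{proof}

\section{Detours}\label{sec:detours}

We work in the exterior algebra of $H$, on which an operator $B$ acts by
$\ext B$. Let $\cre(y)$ be exterior multiplication by $y$ and let
$\iota(y)=\cre(y)^*$. These operators have norm $\|y\|$ and preserve
decomposability. The $\cre$'s anticommute with each other, as do the
$\iota$'s. Writing $(y\otimes x)w=\langle w,x\rangle y$, we have the
standard identities
\begin{align}
\ext(B+y\otimes x)&=\ext B+\cre(y)(\ext B)\iota(x),\label{eq:rankone}\\
(\ext B)\cre(y)&=\cre(By)\,\ext B,\label{eq:push}\\
\iota(x)\cre(y)&=\langle x,y\rangle I-\cre(y)\iota(x).\label{eq:car}
\end{align}

Fix $n$ and unit decomposable vectors $\rho,\phi\in\ext^kH$. A
\emph{detour} is a quadruple $(t,b;s,a)$ with $0\le t\le s\le n$ and
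$a,b\in\N$. It \emph{starts} at $(t,b)$ and \emph{ends} at $(s,a)$. It is
\emph{short} if $s=t$ and \emph{long} otherwise. For a finite list $S$ of
detours and operators $B=(B_0,\ldots,B_n)$, define
$$
V_S(B)=\langle T_n\cdots T_0\rho,\phi\rangle,\qquad
T_t=\Big(\prod\cre(e_a)\Big)(\ext B_t)\Big(\prod\iota(e_b)\Big).
$$
The first product is over the detours ending at time $t$ and the second
over those starting at time $t$. Their order affects only the sign,
which will not matter. Thus a detour removes one of the $k$ factors at
mode $b$ and puts it back later at mode $a$. Each $T_t\cdots T_0\rho$ is
decomposable of degree at most $k$. In particular, if $V_S(B)\ne0$, then
at most $k$ detours start at any one time. We write $S+g$ for the list
with $g$ appended.

\begin{lem}\label{lem:algebra}
Suppose that no detour of $S$ starts after time $t$, and fix $b$. For
$t\le s\le n$, let $\psi_s\in H$ be the vector with coordinates
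$\psi_s(i)=V_{S+(t,b;s,i)}(B)$.
\begin{enumerate}[(a)]
\item For any list $S'$, the value $V_{S'}(B)$ does not depend on column
$j$ of $B_r$ if a detour of $S'$ starts at $(r,j)$, nor on row $i$ of
$B_r$ if one ends at $(r,i)$.
\item Adding $y$ to column $b$ of $B_t$ changes $V_S(B)$ by
$\pm\langle y,\psi_t\rangle$.
\item $\psi_s=\pm B_{s+1}^*\psi_{s+1}$ for $t\le s<n$, and $\psi_n$ lies
in the subspace of $H$ represented by $\phi$.
\item For $t\le s<n$, adding $x$ to row $i$ of $B_{s+1}$ changes
$\langle y,\psi_s\rangle$ by
$\pm\psi_{s+1}(i)\langle x,y\rangle+\Theta(x,y)$, where $\Theta$ is a
bounded bilinear form of rank less than $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:rankone} and
$\cre(e_i)^2=\iota(e_j)^2=0$. For the others, write
$$
\langle y,\psi_s\rangle=\pm\langle T_n\cdots T_{s+1}\cre(y)\varpi,\phi\rangle,
$$
where $\varpi$ is decomposable of degree less than $k$. The operator
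$T_{s+1}$ contains no $\iota$, so \eqref{eq:push} gives
$T_{s+1}\cre(y)=\pm\cre(B_{s+1}y)T_{s+1}$. Also $\iota(y)\phi=0$ when
$y$ is orthogonal to the subspace represented by $\phi$. This proves
(c). The change in (d) adds $\pm\cre(e_i)T_{s+1}\iota(x)$ to $T_{s+1}$.
By \eqref{eq:car},
$$
\iota(x)\cre(y)\varpi=\langle x,y\rangle\varpi-\cre(y)\iota(x)\varpi.
$$
The first term contributes $\pm\psi_{s+1}(i)\langle x,y\rangle$. The
second depends on $x$ only through its projection onto the subspace
represented by $\varpi$, which has dimension less than $k$.
\end{proof}

From now on $\om$ is fixed and $A_t=A_{\sig^t\om}$. Let $z$ be uniform
on $[1,2]$ and independent of the noise. The fully perturbed sequence is
$$
\hat B=(A_0+\ep\Delta_0,\ \ldots,\ A_{n-1}+\ep\Delta_{n-1},\ A_n+z\ep\Delta_n).
$$
The factor $z$ serves only to dispose of the last step. The next lemma
says that, thanks to the noise, a long detour cannot increase $V$ by
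much.

\begin{lem}\label{lem:long}
Let $\xi$ be non-constant. Suppose that no detour of $S$ starts after
time $t$. Let $a\ge1$ and let $g=(t,b;s,a')$ be a long detour. Fix $z$
and all of the noise except for $\Delta_{t+1},\ldots,\Delta_n$ and the
variables $\xi_{t,j,b}$ with $j>a$. Then almost surely
$$
|V_{S+g}(\hat B)|\le e^Z\,\ep^{-(s-t+1)}\lam^{2a+b+2a'}\,|V_S(\hat B)|,
$$
where $Z\ge0$ and $\E Z\le C(s-t)$.
\end{lem}

\begin{proof}
Let $\psi_r$ be as in Lemma~\ref{lem:algebra}, with $B=\hat B$. Put
$$
\mathcal N_t=\ep^{-1}\lam^{2a+b}|V_S(\hat B)|,\qquad
\mathcal N_r=\sup_i\lam^{-2i}|\psi_r(i)|\quad(r>t).
$$
We claim that for $t\le r<n$, $i\ge1$ and $v\ge0$,
\begin{equation}\label{eq:step}
\Pr\big(\mathcal N_r<e^{-v}\ep\lam^{-i}|\psi_{r+1}(i)|\big)\le Ce^{-c_0v}.
\end{equation}

For $r=t$, condition on everything except
$x=\sum_{j>a}\lam^{-j}\xi_{t+1,i,j}e_j$ and
$y=\sum_{j>a}\lam^{-j}\xi_{t,j,b}e_j$. By Lemma~\ref{lem:algebra}(a),
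this fixes $\psi_{t+1}(i)$. By parts (b) and (d) of that lemma,
$V_S(\hat B)$ has the form required in Lemma~\ref{lem:smallball}, with
$|\gamma|\ge\ep^2\lam^{-b-i}|\psi_{t+1}(i)|$. This gives \eqref{eq:step}.

For $r>t$, let $x=\sum_{j\ge1}\lam^{-j}\xi_{r+1,i,j}e_j$, and introduce
$y=\sum_{j\ge1}\pm\lam^{-3j}e_j$ with new independent random signs.
Condition on everything else. Then $\langle y,\psi_r\rangle$ has the form
required in Lemma~\ref{lem:smallball}, with
$|\gamma|\ge\ep\lam^{-i}|\psi_{r+1}(i)|$. Since
$|\langle y,\psi_r\rangle|\le C\mathcal N_r$, we again obtain
\eqref{eq:step}.

Now replace $v$ by $v+i\log\lam$ in \eqref{eq:step} and sum over $i$.
This gives $\Pr(\mathcal N_r<e^{-v}\ep\mathcal N_{r+1})\le Ce^{-c_0v}$.
Hence $\ep\mathcal N_{r+1}\le e^{Z_r}\mathcal N_r$ with $Z_r\ge0$ and
$\E Z_r\le C$. Multiply these inequalities for $t\le r<s$, and use
$|\psi_s(a')|\le\lam^{2a'}\mathcal N_s$.
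\end{proof}

\section{Where a detour should end}\label{sec:exits}

In this section and the next two we assume $\mu_k>\mu_{k+1}$, and write
$\Phi_t=\Phi(\sig^t\om)$. We need to replace a short detour by a long
one without giving up much of the value of $V$. Condition \eqref{eq:T}
allows this at bounded average cost. Without it, the average cost is of
order $L$.

\begin{lem}\label{lem:exit}
There are a constant $0<\beta\le\frac18\min(1,\log\lam)$ and numbers
$R_0,\ldots,R_{n-1}\ge0$, depending on $\om$, $n$ and $\ep$, with the
following property. Suppose that $\psi_n\in\Phi_{n+1}$ and
$\psi_s=\pm A_{s+1}^*\psi_{s+1}$ for $t\le s<n$, where $t<n$. Then for
every $a\ge1$ there are $s\in(t,n]$ and $a'\ge1$ with
\begin{equation}\label{eq:exit}
|\psi_s(a')|\ge\lam^{-a/4}\,e^{\beta((s-t-1)L+a')-R_t}\,|\psi_t(a)|.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item if \eqref{eq:T} holds, one can take $R_t=R(\sig^t\om)$ for a fixed
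integrable function $R$;
\item for any cocycle, one can choose the $R_t$ so that
$$
\frac1{nL}\sum_{t<n}(R_t-2kL)^+\le\eta(\ep)+o(1).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a weighted geometric mean of \eqref{eq:T} and the bound
$|(A_\om)_{ij}|\le\|A_\om\|$. For small $\beta$ this gives
$|(A_\om)_{ij}|\le K'(\om)\lam^{j/4}e^{-2\beta i}$, where $K'\ge1$ and
$\log K'$ is integrable. Since
$\psi_t(a)=\pm\sum_i(A_{t+1})_{ia}\psi_{t+1}(i)$, we have
$$
|\psi_t(a)|\le CK'(\sig^{t+1}\om)\lam^{a/4}\max_ie^{-\beta i}|\psi_{t+1}(i)|.
$$
This is \eqref{eq:exit} with $s=t+1$.

(ii) The sequences $(\psi_s)$ with $\psi_n\in\Phi_{n+1}$ and
$\psi_s=A^*_{s+1}\psi_{s+1}$ form a $k$-dimensional space, which is
parametrized by any one of the vectors $\psi_t\in\Phi_{t+1}$. On it,
consider the positive definite quadratic forms
$$
\Gamma_t=\sum_{s=t}^n\ep^{2(s-t)}\sum_i\lam^{-i/2}\psi_s(i)^2.
$$
As $\Gamma_t\ge\ep^2\Gamma_{t+1}$, all eigenvalues of $\Gamma_t$ relative
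to $\ep^2\Gamma_{t+1}$ are at least $1$. Let their product be
$e^{2d_t}$, so that $d_t\ge0$. Then
$$
\lam^{-a/2}\psi_t(a)^2\le\Gamma_t\le e^{2d_t}\ep^2\Gamma_{t+1}
\le Ce^{2d_t}\max_{s>t,\ i}\ep^{s-t}\lam^{-i/4}\psi_s(i)^2.
$$
This gives \eqref{eq:exit} with $R_t=d_t+C$.

Let $e^{2\gamma_t}$ be the determinant of $\Gamma_t$, regarded as a form
in $\psi_t$, in an orthonormal basis of $\Phi_{t+1}$. Then
$$
d_t-kL=\gamma_t-\gamma_{t+1}+J(\sig^{t+1}\om).
$$
The form $\Gamma_t$ is bounded below by its first term. It is bounded
above by the corresponding infinite series with $\ep$ replaced by a
fixed $\ep_0\ge\ep$. For small $\ep_0$ this series converges almost
surely, by the ergodic theorem and the bound
$$
\|\psi_{s+1}\|\le\|A_{s+1}\|^{k-1}e^{-J(\sig^{s+1}\om)}\|\psi_s\|.
$$
So there is a finite measurable function $h$, independent of $n$ and
$\ep$, with $|\gamma_t|\le h(\sig^t\om)$. Put
$h'=h+h\circ\sig+|J|\circ\sig$. Since $d_t\ge0$, we have
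$(kL-d_t)^+\le\min(kL,h'(\sig^t\om))$. Therefore
\begin{align*}
\sum_{t<n}(d_t-kL)^+&=\sum_{t<n}(d_t-kL)+\sum_{t<n}(kL-d_t)^+\\
&\le h(\om)+h(\sig^n\om)
+\sum_{t<n}\Big(|J(\sig^{t+1}\om)|+\min\big(kL,h'(\sig^t\om)\big)\Big).
\end{align*}
For small $\ep$ we have $(R_t-2kL)^+\le(d_t-kL)^+$. The ergodic theorem
now gives (ii), with
$\eta(\ep)=\int\big(|J|/L+\min(k,h'/L)\big)\,d\PP$.
\end{proof}

\section{Switching on the noise}\label{sec:switch}

Let $\xi$ be non-constant. We treat two cases together. In
\emph{Case T}, the cocycle satisfies \eqref{eq:T} and we use
Lemma~\ref{lem:exit}(i). In \emph{Case P}, the law satisfies
\eqref{eq:P} and we use Lemma~\ref{lem:exit}(ii). Let $\rho$ and $\phi$
represent $\Phi_0$ and $\Phi_{n+1}$. The unperturbed value
$V^0=V_\emptyset(A_0,\ldots,A_n)$ then satisfies
\begin{equation}\label{eq:V0}
\log|V^0|=\sum_{t=0}^nJ(\sig^t\om).
\end{equation}
Fix $\tau_0\in(0,1]$ with $\Pr(|\xi|\ge\tau_0)>0$.

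\subsection{The procedure}
A \emph{site} is a triple $(t,a,b)$ with $0\le t<n$ and $a,b\in\N$. We
visit the sites in the lexicographic order of $(t,a+b,a)$, starting with
$S=\emptyset$ and $B=(A_0,\ldots,A_n)$. On arriving at $(t,a,b)$, compute
$V=V_S(B)$ and the vectors $\psi_s$ of Lemma~\ref{lem:algebra} from the
current $S$ and $B$, and put
$$
\chi=\frac{|\psi_t(a)|}{|V|},\qquad
\tau=\frac{\ep^{-1/2}\lam^{3(a+b)/4}}{\chi}\in(0,\infty].
$$
Call the site \emph{sensitive} if $\tau\le\ep^{-1/4}\lam^{(a+b)/4}$. Let
$\tau'=\min(\tau,\tau_0)$ at a sensitive site, and $\tau'=\tau$
otherwise.

\begin{itemize}
\item If $|\xi_{t,a,b}|<\tau'$, add $\ep(\Delta_t)_{ab}$ to the $(a,b)$
entry of $B_t$.
\item Otherwise there is an \emph{alarm}. Leave $B$ unchanged, and append
to $S$ the long detour $(t,b;s,a')$, where $(s,a')$ is the first pair, in
some fixed enumeration, that satisfies \eqref{eq:exit}. There is one
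exception. In Case P, at a sensitive site, toss an independent coin: use
this long detour with probability $1/L$, and the short detour
$(t,b;t,a)$ with probability $1-1/L$.
\end{itemize}

Lemma~\ref{lem:exit} applies because of Lemma~\ref{lem:algebra}(c), since
$B_s=A_s$ for $s>t$. The \emph{price} of a detour $(t,b;s,a')$ added at
the site $(t,a,b)$ is
$$
q=(s-t+1)L+a+b+a'+\log^+(1/\tau).
$$
Its \emph{penalty} $r$ is $0$ if it is short, $R_t$ if it is long and the
site is sensitive, and $R_t+\log Y_t$ if the site is not sensitive.

\begin{lem}\label{lem:gain}
The changes made to $B_t$ lower $\log|V|$ by at most $C\sqrt\ep$ in
total. Each alarm raises $\log|V|$ by at least $\beta q-r$. An alarm at a
site that is not sensitive can occur only if $Y_t\ge\ep^{-1/4}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:algebra}(b), changing the entry at $(t,a,b)$ changes
$V$ by a relative amount
$\ep\lam^{-(a+b)}|\xi_{t,a,b}|\chi\le\sqrt\ep\,\lam^{-(a+b)/4}$. This is
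summable over $a$ and $b$.

At a sensitive site, considering the cases $\tau\ge1$ and $\tau<1$
separately, we have
$$
\log\chi\ge\tfrac14L+\tfrac12(a+b)\log\lam+\log^+(1/\tau).
$$
At any other alarm,
$\ep^{-1/4}\lam^{(a+b)/4}<\tau\le|\xi_{t,a,b}|\le Y_t\lam^{(a+b)/4}$. So
$Y_t\ge\ep^{-1/4}$, and the displayed bound holds with $\log Y_t$
subtracted from the right side. A short detour multiplies $|V|$ by
$\chi$, and a long one by $\chi|\psi_s(a')/\psi_t(a)|$. Now use
\eqref{eq:exit} and $\beta\le\frac18\min(1,\log\lam)$.
\end{proof}

It follows that $V$ never vanishes, so that there are at most $k$ alarms
at each time $t$. As the sites of time $t$ are exhausted, $B_t$ converges
in norm and $V$ converges to a non-zero limit, from which we continue at
time $t+1$. The procedure is therefore well defined.

Let $S^\infty$ and $V^\infty$ be the final list and the final value, and
let $Q=\sum q$ be the total price. Note that $|S^\infty|\le Q/L$.
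Lemma~\ref{lem:gain} gives
\begin{equation}\label{eq:lower}
\log|V^\infty|\ge\log|V^0|+\beta Q-\sum r-Cn\sqrt\ep.
\end{equation}
The only entries that have not received their noise before time $n$ are
those at which an alarm occurred. They lie in columns at which detours
start. By Lemma~\ref{lem:algebra}(a),
\begin{equation}\label{eq:final}
V^\infty=V_{S^\infty}(\hat B_0,\ldots,\hat B_{n-1},A_n).
\end{equation}

\subsection{The total price is small}
Let $n+1$ be a multiple of $N$, and put
$$
W=\sum_{0\le i<(n+1)/N}u_\delta(\bar\sig^{iN}\oom),\qquad\delta=\ep^{\beta/4}.
$$

\begin{lem}\label{lem:price}
The price $Q$ is integrable, and
\begin{align*}
\tfrac\beta4\,\E Q&\le\E W-\log|V^0|+n(\eta(\ep)+o(1)),\\
\E\log|V^\infty|&\ge\log|V^0|-n(\eta(\ep)+o(1)).
\end{align*}
\end{lem}

\begin{proof}
Divide the times $0,\ldots,n$ into blocks of length $N$. If a block
meets the interval $[t,s]$ of no detour, then the operators $T_t$ in it
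act in degree $k$, and their product has norm at most $e^{u_\delta}$ by
\eqref{eq:block}. There are at most $\sum(s-t+1)\le Q/L$ other blocks.
On each of these the product has norm at most
$G\le e^{u_\delta}/\delta$. Hence
\begin{equation}\label{eq:upper}
\log|V^\infty|\le W+\tfrac\beta4Q.
\end{equation}
Since $\sum r\le k\sum_{t<n}(R_t+\log Y_t)$, inequalities
\eqref{eq:lower} and \eqref{eq:upper} show that $\E Q<\infty$. They also
give both assertions, once we prove
\begin{equation}\label{eq:penalty}
\E\sum r\le\tfrac\beta2\,\E Q+n(\eta(\ep)+o(1)).
\end{equation}

Alarms at sites that are not sensitive contribute at most
$$
k\Pr(Y_0\ge\ep^{-1/4})\sum_{t<n}R_t+kn\,\E\big(\log Y_0\,;\,Y_0\ge\ep^{-1/4}\big).
$$
In both cases $\frac1n\sum R_t\le CL+o(1)$. Since $\log Y_0$ is
integrable, $L\Pr(Y_0\ge\ep^{-1/4})\to0$. So this contribution is at most
$n(\eta(\ep)+o(1))$.

In Case T, the alarms at sensitive sites contribute at most
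$$
\tfrac\beta2L\,\E|S^\infty|+k\sum_{t<n}\big(R(\sig^t\om)-\tfrac\beta2L\big)^+,
$$
and \eqref{eq:penalty} follows from the ergodic theorem. In Case P, such
an alarm incurs the penalty $R_t$ only with conditional probability
$1/L$. The contribution is therefore at most
$$
2k\,\E|S^\infty|+\frac kL\sum_{t<n}(R_t-2kL)^+.
$$
As $2k/L\le\beta/2$ for small $\ep$, Lemma~\ref{lem:exit}(ii) gives
\eqref{eq:penalty}.
\end{proof}

\subsection{The loss is controlled by the price}

\begin{prop}\label{prop:loss}
$\E\log|V_\emptyset(\hat B)|\ge\E\log|V^\infty|-C\,\E Q-C$.
\end{prop}

\begin{proof}
Let $S_m$ be the list after $m$ alarms and $q_m$ the price of the $m$th
detour. If there are fewer than $m$ alarms, put $S_m=S^\infty$ and
$q_m=0$. Every $\log|V_S(\hat B)|$ is bounded above by the integrable
variable $k\sum_t\log^+\|\hat B_t\|$. We claim that
\begin{equation}\label{eq:super}
\E\log|V_{S_{m-1}}(\hat B)|\ge\E\log|V_{S_m}(\hat B)|-C\,\E q_m.
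\end{equation}

Condition on the event that the $m$th alarm occurs at a given site
$(t,a,b)$, and on the noise and the coins at all earlier sites. This
determines $S=S_{m-1}$, the thresholds $\tau$ and $\tau'$, and the pair
$(s,a')$. The variable $\xi_{t,a,b}$ has the law of $\xi$ conditioned on
$|\xi|\ge\tau'$. The noise at later sites, $\Delta_n$, $z$ and the new
coin keep their original joint law, and are independent of
$\xi_{t,a,b}$. In particular, Lemma~\ref{lem:long} applies. It suffices
to prove \eqref{eq:super} under this conditioning. If no coin is tossed,
it is immediate from Lemma~\ref{lem:long}.

Suppose then that we are in Case P at a sensitive site. Let $f$, $f_0$
and $f_1$ be the values at $\hat B$ for the list $S$, for $S$ with the
short detour added, and for $S$ with the long detour added. Let $q^0$
and $q^1$ be the two prices, and put $\theta=1/L$. We must show that
\begin{equation}\label{eq:two}
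\E\big((1-\theta)\log|f_0/f|+\theta\log|f_1/f|\big)
\le C\big((1-\theta)q^0+\theta q^1\big).
\end{equation}
We may assume that $\log|f_0|$ and $\log|f_1|$ are integrable, since
otherwise there is nothing to prove. Then $\log|f|$ is integrable by
Lemma~\ref{lem:long}.

By Lemma~\ref{lem:algebra}(a) and (b),
$$
f=\pm\ep\lam^{-(a+b)}f_0\cdot(\xi_{t,a,b}-\zeta),
$$
where $f_0$, $f_1$ and $\zeta$ do not depend on $\xi_{t,a,b}$. With
$C_1=\max(1,2\log\lam)$, put
$$
X_0=\log\frac1{|\xi_{t,a,b}-\zeta|},\qquad X_1=\log|f_1/f|-C_1q^1.
$$
Then $\log|f_0/f|\le X_0+C_1q^0$. By Lemma~\ref{lem:long},
$\E X_1^+\le C(s-t)\le C\theta q^1$. The difference $D=X_0-X_1$ does not
depend on $\xi_{t,a,b}$, and
\begin{equation}\label{eq:convex}
(1-\theta)X_0+\theta X_1\le X_1^+
+\mathbf 1_{\{D\ge0\}}\big(\min(X_0^+,D)-\theta D\big).
\end{equation}
Indeed, if $D<0$, the left side is at most $X_1$. If $D\ge0$, it equals
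$X_0-\theta D$, and $X_0\le\min(X_0^+,D+X_1^+)$.

Integrate first over $\xi_{t,a,b}$, with $D\ge0$ and $\zeta$ fixed. If
$|\zeta|\le\tau'/2$, then $X_0\le\log(2/\tau')$. If $|\zeta|>\tau'/2$, we
use \eqref{eq:P}, noting that
$\Pr(|\xi|\ge\tau')\ge\Pr(|\xi|\ge\tau_0)>0$. In either case, the mean of
$\min(X_0^+,D)$ is at most $C(1+\log^+(1/\tau)+\sqrt D)$. Since
$$
C\sqrt D-\theta D\le C^2L/4,
$$
the last term of \eqref{eq:convex} has mean at most
$C(L+\log^+(1/\tau))\le Cq^0$. This proves \eqref{eq:two}, and hence
\eqref{eq:super}.

Summing \eqref{eq:super} over $m\le kn$ gives
$$
\E\log|V_\emptyset(\hat B)|\ge\E\log|V_{S^\infty}(\hat B)|-C\,\E Q.
$$
The procedure does not involve $z$. As a function of $z$,
$V_{S^\infty}(\hat B)$ is a polynomial of degree at most $k$, and by
\eqref{eq:final} it equals $V^\infty$ at $z=0$. The integral
$\int_1^2\log|1-wz|\,dz$ is bounded below uniformly in $w\in\mathbb C$.
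Factorizing the polynomial, we conclude that
$\E\log|V_{S^\infty}(\hat B)|\ge\E\log|V^\infty|-C$.
\end{proof}

\section{Convergence of the Lyapunov exponents}\label{sec:exponents}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of sufficiency in
Theorem~\ref{thm:B}]
Passing to the adjoint cocycle over $\sig^{-1}$ changes neither
$\Lambda_k$ nor $\Lambda_k^\ep$, because $\Delta_0^*$ has the same law as
$\Delta_0$. So in Theorem~\ref{thm:A} we may assume that \eqref{eq:T}
holds for $A$ itself. The only constant law satisfying \eqref{eq:P} is
$\xi\equiv0$, for which there is nothing to prove. We are therefore in
Case T or Case P. By Lemma~\ref{lem:reduce}, it is enough to bound
$\Lambda_k^\ep$ from below when $\mu_k>\mu_{k+1}$.

We have
$\log|V_\emptyset(\hat B)|\le\Xi_k((A^\ep)^{(n)}_\oom)+k\log^+\|\hat B_n\|$.
Proposition~\ref{prop:loss} and Lemma~\ref{lem:price} now give
$$
\frac1n\E\,\Xi_k\big((A^\ep)^{(n)}_\oom\big)\ge
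\frac{\log|V^0|}n-C\,\frac{\E W-\log|V^0|}n-\eta(\ep)-o(1).
$$
Let $n\to\infty$ with $\ep$ and $N$ fixed. The left side converges to
$\Lambda_k^\ep$ for almost every $\om$, by the sub-additive ergodic
theorem. By \eqref{eq:V0}, $\frac1n\log|V^0|\to\Lambda_k$. By the ergodic
theorem for $\sig^N$, $\frac1n\E W$ converges to a function of $\om$ with
integral $U_N(\ep^{\beta/4})$. Integrating the limiting inequality over
$\om$, we obtain
$$
\Lambda_k^\ep\ge\Lambda_k-C\big(U_N(\ep^{\beta/4})-\Lambda_k\big)-\eta(\ep).
$$
Here $C$ does not depend on $N$. Letting $\ep\to0$ and then $N\to\infty$,
\eqref{eq:UN} gives $\liminf\Lambda_k^\ep\ge\Lambda_k$.
\end{proof}

\section{Convergence of the Oseledets spaces}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For small $\ep$ we have $\mu_k^\ep>\mu_{k+1}^\ep$, so that $E^\ep$ and
$F^\ep$ are defined. Fix $\delta>0$ and $0<\gamma<\mu_k-\mu_{k+1}$. Let
$\mathcal B_\ep$ be the event that $E^\ep(\oom)$ contains a unit vector
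at distance at least $\delta$ from $E(\om)$. Let $P$ be the orthogonal
projection onto $E(\sig^N\om)^\perp$. Write
$\mathsf A=A_\om^{(N)}$, $\mathsf A^\ep=(A^\ep)^{(N)}_\oom$ and
$$
I^\ep=\log\big|\det\mathsf A^\ep|_{E^\ep(\oom)}\big|.
$$
If $\bar\sig^N\oom\in\mathcal B_\ep$, then the least singular value of
$\mathsf A^\ep|_{E^\ep(\oom)}$ is at most
$\delta^{-1}\|P\mathsf A^\ep\|$. Hence
\begin{equation}\label{eq:drop}
I^\ep\le\Xi_{k-1}(\mathsf A^\ep)+\log\big(\delta^{-1}\|P\mathsf A^\ep\|\big).
\end{equation}

Since $P\mathsf A$ vanishes on $E(\om)$, its norm is at most
$\|\mathsf A|_{F(\om)}\|$ times the norm of the projection onto $F(\om)$
along $E(\om)$. So the event
$$
\mathcal G_N=\big\{\Xi_{k-1}(\mathsf A)+\log(\delta^{-1}\|P\mathsf A\|)
<\Xi_k(\mathsf A)-\gamma N\big\}
$$
has probability tending to $1$ as $N\to\infty$. At almost every point of
$\mathcal G_N$, the right side of \eqref{eq:drop} is less than
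$\Xi_k(\mathsf A)-\gamma N\le u_\ep-\gamma N$ once $\ep$ is small enough.
By \eqref{eq:block}, the function $u_\ep-I^\ep$ is non-negative, and its
integral is $N(U_N(\ep)-\Lambda_k^\ep)$. Markov's inequality and the
invariance of $\bar\PP$ give
$$
\limsup_{\ep\to0}\bar\PP(\mathcal B_\ep)\le\PP(\mathcal G_N^c)
+\frac1\gamma\Big(\lim_{\ep\to0}U_N(\ep)-\Lambda_k\Big).
$$
The right side tends to $0$ as $N\to\infty$. As both spaces have
dimension $k$, it follows that $E^\ep\to E$ in probability.

The same argument applies to $(\mathsf A^\ep)^*$, which maps
$\Phi^\ep(\bar\sig^N\oom)$ onto $\Phi^\ep(\oom)$ with a logarithmic
Jacobian of integral $N\Lambda_k^\ep$. This time $P$ is the orthogonal
projection onto $F(\om)$, and
$\|P\mathsf A^*\|=\|\mathsf A|_{F(\om)}\|$. We obtain $\Phi^\ep\to\Phi$
in probability. The projection onto $E$ along $\Phi^\perp$ depends
continuously on the pair $(E,\Phi)$ wherever it is defined, and the
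theorem follows.
\end{proof}

\section{Collapse of the top exponent}

In the following examples, one entry of the noise is allowed to cancel
the cocycle. The cocycle spends $T$ steps before and after this moment
in a very high mode. Any path that avoids the cancellation must then use
the noise for $T$ steps, or use the very small entries of the noise at
that mode.

\begin{prop}\label{prop:example}
Suppose that there are $c>0$, reals $\zeta_m\ne0$ and integers
$1\le T_m\le L_m$, given for all large $m$, such that $L_m\to\infty$,
$|\zeta_m|\le e^{L_m}$ and
$$
h_m:=\E\min\Big(\log^+\frac1{|\xi-\zeta_m|},\,T_mL_m\Big)\ge c\,4^m\ell_m,
\qquad\ell_m:=L_m+\log^+\frac1{|\zeta_m|}.
$$
Then there is a cocycle of rank one operators of norm at most $1$ with
$\mu_1>-\infty$, such that $\mu_1^{\ep_m}\to-\infty$ for
$\ep_m=e^{-L_m}$.
\end{prop}

\begin{proof}
Let $M=M_m\ge2$ be the least such integer with
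$\lam^{-3M/4}\le e^{-T_mL_m}$, and put $\Pi=e_M\otimes e_M$. The $m$th
\emph{word} is the following sequence of $2T_m+5$ operators, listed in
the order in which they are applied:
$$
e_M\otimes e_1,\ \underbrace{\Pi,\ldots,\Pi}_{T_m},\ e_1\otimes e_M,\
-\ep_m\lam^{-2}\zeta_m\,e_1\otimes e_1,\
e_M\otimes e_1,\ \underbrace{\Pi,\ldots,\Pi}_{T_m},\ e_1\otimes e_M.
$$
Concatenate independent words, choosing the $m$th with probability
proportional to $2^{-m}/\ell_m$. The mean length is finite, so there is a
stationary version of this sequence. It defines a cocycle over a tower
above a Bernoulli shift, and this base is invertible and ergodic. The
$m$th word occurs with frequency $p_m=c'2^{-m}/\ell_m$ per unit time,
for some $c'>0$. Its product is
$-\ep_m\lam^{-2}\zeta_m\,e_1\otimes e_1$. Hence
$$
\mu_1=\sum_mp_m\log|\ep_m\lam^{-2}\zeta_m|>-\infty.
$$

Now take $\ep=\ep_m$ and $T=T_m$, and consider one occurrence of the
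$m$th word. Let $\Delta_t'$ be $\Delta_t$ with row $M$ and column $M$
replaced by zeros. Choose $C_2$, independent of $m$, so that
$1+\|\Delta_t\|_1\le C_2Y_t$ and
$\|\Delta_t-\Delta_t'\|\le C_2Y_t\lam^{-3M/4}$. Let $G'$ be the product
of the numbers $C_2Y_t$ over the word. The perturbed product over the
word has norm at most $G'$.

Replacing each $\Delta_t$ by $\Delta_t'$ changes this product by at most
$(2T+5)\ep^TG'$. Since $\Pi\Delta'_t=\Delta'_t\Pi=0$, a run of $T$
factors $\Pi+\ep\Delta_t'$ has product $\Pi+\ep^T\prod\Delta_t'$.
Replacing both runs by $\Pi$ makes a further change of at most
$2\ep^TG'$. If the middle of the word is at time $t$, the two copies of
$\Pi$ and the three factors between them now multiply to exactly
$\ep\lam^{-2}(\xi_{t,1,1}-\zeta_m)\Pi$. So the perturbed product over the
word has norm at most
$$
G'\min\big(1,\ |\xi_{t,1,1}-\zeta_m|+(2T+7)e^{-TL_m}\big).
$$
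The expectation of its logarithm is at most $-h_m+C(2T+5)$. For any
other word, the corresponding expectation is at most $C$ times the
length. By sub-multiplicativity and the law of large numbers,
$$
\mu_1^{\ep_m}\le C-p_mh_m\le C-cc'2^m.\qedhere
$$
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:B}]
If \eqref{eq:P} fails, choose $\zeta_m$ and $v_m$ that violate it with
$C=4^m$, and put $T_m=L_m=\lceil\sqrt{v_m}\,\rceil$. Then
$h_m\ge4^m\ell_m$. Since $h_m\le L_m^2$, we have $L_m\ge4^m$. If
$|\zeta_m|>e^{L_m}$, then
$$
h_m\le L_m^2\Pr(|\xi|\ge e^{L_m}-1)\le CL_m
$$
by Markov's inequality, which is impossible for large $m$. So
Proposition~\ref{prop:example} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\zeta_m=\zeta$ be the atom and let $T_m=4^m$. For any choice of
$L_m$ we have $h_m\ge\Pr(\xi=\zeta)\,4^mL_m$. Since $M_m$ is of order
$T_mL_m$ and $\varphi(i)=o(i)$, we can choose
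$L_m\ge\max(T_m,\log|\zeta|)$ so large that
$T_m\varphi(M_m)\le L_m$. Proposition~\ref{prop:example} applies. Each
operator in the $m$th word has a single non-zero entry, of modulus at
most $1$, with both indices in $\{1,M_m\}$. So on that word we may take
$\log K=2\varphi(1)+2\varphi(M_m)$, and
$$
\int\log K\,d\PP\le2\varphi(1)+2\sum_mp_m(2T_m+5)\varphi(M_m)<\infty.\qedhere
$$
\end{proof}

\end{document}
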